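\documentclass[final]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Discontinuous Onset of Crystalline Pairing in Imbalanced Fermi Gases at Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the transition from a polarized normal Fermi gas to an inhomogeneous superfluid in three dimensions. For the unitary ${}^6$Li-${}^{40}$K mixture with a heavy majority, mean-field calculations based on selected crystal structures have found this transition to be continuous from the Lifshitz point down to zero temperature. We show analytically that in the same theory it cannot be continuous at low temperatures. For a crystal of four plane waves, two majority and two minority Fermi spheres can meet in a single point. The fourth-order Landau coefficient then diverges logarithmically, and it tends to minus infinity if the waves form a vortex-antivortex lattice. We also prove that the Landau expansion converges at zero temperature for almost all of these lattices, so that the normal state is beaten strictly before it becomes linearly unstable. The argument requires only an inequality between the pair momentum and the two Fermi momenta. We establish this inequality for all majority-to-minority mass ratios between 1 and 14, at unitarity and for every negative scattering length. In this whole range, mean-field theory has no quantum critical point between the normal gas and a Fulde-Ferrell-Larkin-Ovchinnikov phase.
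\end{abstract}

\end{frontmatter}

\section{Introduction}

Cooper pairing works best when the two Fermi surfaces involved coincide. When they do not, part of the pairing energy can be recovered by giving the pairs a nonzero momentum, as was realized by Fulde and Ferrell (FF) \cite{FF} and by Larkin and Ovchinnikov (LO) \cite{LO}. In an isotropic system the linear instability of the normal state fixes only the magnitude of this momentum. All plane waves on a sphere become unstable together, and the nonlinear terms decide which crystal forms and whether it forms continuously.

Ultracold atoms allow these questions to be asked at strong coupling and for unequal masses. In their review of imbalanced Fermi gases, Gubbels and Stoof \cite{Review} present the mean-field phase diagram of the unitary ${}^6$Li-${}^{40}$K mixture, which has a Lifshitz point for a majority of heavy atoms \cite{Lifshitz}. Below this point they sketch a continuous transition to a supersolid. They remark that a first-order transition involving several wavevectors is also conceivable, and leave the matter open.

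\subsection{The order of the transition}

For equal masses and weak coupling, where the dispersion can be linearized, the answer is known. Bowers and Rajagopal \cite{Bowers} and Combescot and Mora \cite{CM,MC} evaluated the free energy of various crystals and found a first-order transition at zero temperature. Ref.~\cite{Bowers} also stressed the importance of intersecting pairing rings and of closed quadrilaterals of wavevectors, which both play a role below. A recent mathematical study of a first-order transition in spin-imbalanced BCS theory is Ref.~\cite{Lemm}.

The weak-coupling conclusion rests on the numerical values of the free energy and does not carry over to unitarity. Indeed, Baarsma and Stoof \cite{Baarsma} computed the grand potential of the unitary ${}^6$Li-${}^{40}$K mixture for the FF state and for five arrangements of standing waves. They found a continuous transition for all of them, into an LO phase near the Lifshitz point and into a cubic phase at the lowest temperatures. A continuous transition at zero temperature is also the starting point for recent work on FFLO quantum criticality at strong coupling \cite{Pini,Pirolo}.

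\subsection{This paper}

We show that the continuous line of Refs.~\cite{Review,Baarsma} is not a phase boundary at low temperatures. The reason is a singularity of the fermion loop with four external legs. Its existence follows from the geometry of the Fermi surfaces, so that no numerical comparison of coefficients is needed. We work with the full mean-field grand potential for a static pairing field and make no further approximation.

Several ingredients are borrowed. The condition for a loop to be singular is Landau's pinch condition \cite{Landau}, and shifting loop momenta into the complex plane is a standard device in perturbation theory \cite{Soper}. Order parameters of the form $\cos+\,i\cos$ are familiar from two-dimensional pair-density waves \cite{Wang}. What is new here, to our knowledge, is that the pinch makes the fourth-order coefficient of the three-dimensional gas unbounded from below, and that this can be turned into a proof at strong coupling and for unequal masses.

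\subsection{Outline}

In Section \ref{sec:mf} we introduce the grand potential and state our two results. In Section \ref{sec:landau} we construct the crystal that beats the normal state. In Section \ref{sec:chi} we locate the linear instability and verify that the construction applies there. We end in Section \ref{sec:fin} with the consequences for the phase diagram and the questions that remain.

\section{Mean-field theory}\label{sec:mf}

\subsection{Mean-field grand potential}

We label the majority species by $+$ and the minority species by $-$, whichever is heavier, and write $r=m_+/m_-$. We set $\hbar$, $k_{\rm B}$ and twice the reduced mass equal to one. The dispersions are then
\begin{equation}
\xi_\sigma({\bf k})=w_\sigma k^2-\mu_\sigma,\qquad w_\sigma=\frac{1}{2m_\sigma},\qquad w_++w_-=1 ,
\end{equation}
and for $\mu_\sigma>0$ the Fermi momenta follow from $\mu_\sigma=w_\sigma k_\sigma^2$.

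Consider a bounded periodic pairing field $\Delta({\bf r})=\sum_{\bf q}\Delta_{\bf q}e^{i{\bf q}\cdot{\bf r}}$. Integrating out the fermions \cite{Review} gives for the grand potential per volume, measured from that of the normal state,
\begin{equation}\label{eq:omega}
\Omega[\Delta]=\sum_{\bf q}\alpha(q)|\Delta_{\bf q}|^2-T\sum_{\omega}{\rm Re}\,{\rm tr}\left[\ln(1-X)+X\right].
\end{equation}
Here $X=G_+\Delta G_-\Delta^*$, the propagators are $G_\pm=(i\omega\mp\xi_\pm)^{-1}$, and tr is the trace per volume. The sum runs over the fermionic Matsubara frequencies and becomes $\int d\omega/2\pi$ at $T=0$. With $a$ the scattering length and $f_\sigma$ the Fermi distributions, the quadratic coefficient is $\alpha(q)=-1/4\pi a-\chi(q)$, where
\begin{equation}\label{eq:chidef}
\chi(q)=\int\frac{d{\bf k}}{(2\pi)^3}\left\{\frac{1-f_+({\bf k})-f_-({\bf q}-{\bf k})}{\xi_+({\bf k})+\xi_-({\bf q}-{\bf k})}-\frac{1}{k^2}\right\}.
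\end{equation}
The normal state is the equilibrium state only if $\Omega[\Delta]\geq0$ for all $\Delta$. It becomes linearly unstable when $\min_q\alpha(q)=0$, which is the Thouless criterion.

\subsection{Statement of the results}

Our trial field consists of four plane waves with wavevectors $(\pm b_x,\pm b_y,b_z)$ of a common length $q_0$, namely
\begin{equation}\label{eq:trial}
\Delta({\bf r})=2\Delta_0\,e^{ib_zz}\left[\cos(b_xx+b_yy)+i\cos(b_xx-b_yy)\right],
\end{equation}
with $\Delta_0$ real. Its squared modulus is $4\Delta_0^2[1+\cos(2b_xx)\cos(2b_yy)]$, and its zeros form a lattice of vortex and antivortex lines. We derive the following two results.

\medskip
\noindent{\bf Result I.} {\it Let the masses and the scattering length be arbitrary, and let $k_+>k_->0$. Suppose that at $T=0$ we have $\alpha(q_0)=0$ with
\begin{equation}\label{eq:window}
k_+-k_-<q_0<\sqrt{k_+^2+k_-^2}.
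\end{equation}
Then there is a field of the form of Eq.~(\ref{eq:trial}) and a constant $\Omega_0>0$ such that $\Omega[\Delta]\leq-\Omega_0$, at this point and for all nearby values of $T\geq0$, $\mu_\pm$ and $1/a$.}

\medskip
\noindent{\bf Result II.} {\it Let $1\leq r\leq14$, $1/a\leq0$ and $T=0$, and fix $\mu_+>0$. On increasing $\mu_-$ up to equal densities, $\min_q\alpha(q)$ passes through zero exactly once, at a value $\mu_-^*$. At this point $k_+/3<k_-<k_+$, and every minimum $q_0$ of $\alpha$ satisfies Eq.~(\ref{eq:window}).}

\medskip
The range of $r$ includes equal masses and the ${}^6$Li-${}^{40}$K mixture. It extends past the ratio 13.6, above which the Efimov effect sets in \cite{Petrov}.

\subsection{Stability against small fields}\label{par:small}

To conclude that a transition is discontinuous, we must know that linear stability excludes all fields of small amplitude, whatever their period. At $T=0$ this needs an argument, because the propagators are singular. Throughout the paper, $C$ denotes a positive constant that may change from line to line.

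We introduce $Y=G_+^{1/2}\Delta G_-^{1/2}$ and $Y'=G_-^{1/2}\Delta^*G_+^{1/2}$, whose product has the same nonzero eigenvalues as $X$. Their norms are at most $\epsilon/|\omega|$, where $\epsilon=\sup|\Delta({\bf r})|$. Moreover, ${\rm tr}\,Y^\dagger Y$ and ${\rm tr}\,Y'^\dagger Y'$ are at most $M(\omega)\sum_{\bf q}|\Delta_{\bf q}|^2$, with
\begin{equation}\label{eq:M}
M(\omega)=\sup_{\bf q}\int\frac{d{\bf k}}{(2\pi)^3}|G_+({\bf k})G_-({\bf k}-{\bf q})|\leq C\ln^2\!\left(2+\frac{1}{|\omega|}\right).
\end{equation}
To see the last bound, consider thin shells around the two Fermi spheres. For small and for large $q$ the shells are disjoint. Each then contributes one logarithm, and the rest of the integral is bounded by the Cauchy-Schwarz inequality. For intermediate $q$ we use $d{\bf k}=(\pi/2q)\,d(k^2)\,d(|{\bf k}-{\bf q}|^2)$ on a large ball, and each of the two integrals gives one logarithm. For $\mu_-\leq0$ the minority shell is a small ball or is empty, and the same bound holds.

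Every complex number obeys $\ln|1-z|+{\rm Re}\,z\leq\min(2|z|,|z|^2/2)$. We apply this to the eigenvalues of $YY'$ at each Bloch momentum, and bound their sums by those of the singular values. The trace in Eq.~(\ref{eq:omega}) is then at most $M(\omega)\min(2,\epsilon^2/2\omega^2)\sum_{\bf q}|\Delta_{\bf q}|^2$. After inserting Eq.~(\ref{eq:M}) this decreases with $|\omega|$, so that the Matsubara sum is at most twice the corresponding integral. For $\epsilon<1/2$ we obtain
\begin{equation}\label{eq:small}
\Omega[\Delta]\geq\left[\min_q\alpha(q)-C\epsilon\ln^2(1/\epsilon)\right]\sum_{\bf q}|\Delta_{\bf q}|^2 .
\end{equation}
The constant is independent of $T$ and locally uniform in the chemical potentials, as long as the Fermi momenta differ. Wherever $\min_q\alpha>0$, a nonzero field can thus only compete with the normal state if its amplitude exceeds a fixed positive value.

Eq.~(\ref{eq:M}) also dominates the low-frequency part of the Matsubara sum for $\chi$. As a result, $\alpha(q)$ is continuous in all parameters down to $T=0$. Since $\alpha(q)$ grows at large $q$, the same holds for its minimum.

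\section{Landau theory for a crystal of four waves}\label{sec:landau}

In this section we derive Result I. We take $T=0$ until Section \ref{par:res1}, and define
\begin{equation}
g=\frac12\left(k_+^2+k_-^2-q_0^2\right).
\end{equation}
Eq.~(\ref{eq:window}) is then equivalent to $0<g<k_+k_-$.

\subsection{Fermion loops}

The field of Eq.~(\ref{eq:trial}) couples a majority particle of momentum ${\bf k}$ to a set of levels $j$ with energies and velocities
\begin{equation}
e_j({\bf k})=\sigma_j\,\xi_{\sigma_j}({\bf k}-{\bf p}_j),\qquad {\bf v}_j=\nabla e_j=2\sigma_jw_{\sigma_j}({\bf k}-{\bf p}_j).
\end{equation}
The majority levels have $\sigma_j=+$ and centers ${\bf p}_j=(2lb_x,2l'b_y,0)$, with $l$ and $l'$ integers. The minority hole levels have $\sigma_j=-$ and centers $((2l+1)b_x,(2l'+1)b_y,b_z)$. Each level is coupled to four neighbors of the other kind.

It follows that ${\rm tr}\,X^n$ is a sum over the closed walks of $2n$ steps that start at the origin. There are at most $16^n$ of them. Each contributes $\Delta_0^{2n}$ times a phase factor times the loop
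\begin{equation}\label{eq:loop}
I(\omega)=\int\frac{d{\bf k}}{(2\pi)^3}\prod_{j}\frac{1}{i\omega-e_j({\bf k})},
\end{equation}
where the product runs over the $2n$ levels visited. Since $I(-\omega)=I(\omega)^*$, we only need $\omega>0$.

\subsection{Pinch points}\label{par:pinch}

We say that a set of levels is pinched at ${\bf k}$ if all their energies vanish there and a linear combination of their velocities with positive weights is zero. In that case $\sum_jc_j\sigma_j({\bf k}-{\bf p}_j)=0$ with $c_j>0$. Taking scalar products and using $|{\bf k}-{\bf p}_j|=k_{\sigma_j}$, we find
\begin{equation}\label{eq:gram}
\sum_j\Gamma_{ij}c_j=0,\qquad \Gamma_{ij}=\frac{\sigma_i\sigma_j}{2}\left(k_{\sigma_i}^2+k_{\sigma_j}^2-|{\bf p}_i-{\bf p}_j|^2\right).
\end{equation}

Pinches are exceptional. To show this, we replace $(b_x,b_y)$ by $\lambda(b_x,b_y)$ with $0<\lambda\leq1$, and adjust $b_z$ to keep $q_0$ fixed. Then $\Gamma=\Gamma^{(0)}+\lambda^2\Gamma^{(1)}$. The entries of $\Gamma^{(0)}$ are $k_+^2$ between majority levels, $k_-^2$ between minority levels, and $-g$ between levels of opposite kind.

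Suppose that the same set of levels is pinched for two values of $\lambda$, with weights $c$ and $c'$. Because $\Gamma$ is symmetric, $c'\cdot(\Gamma^{(0)}+\lambda^2\Gamma^{(1)})c$ vanishes for both values. Therefore
\begin{equation}
c'\cdot\Gamma^{(0)}c=k_+^2c_+c'_++k_-^2c_-c'_--g\,(c_+c'_-+c_-c'_+)=0,
\end{equation}
where $c_\pm$ is the total weight on each species. As $|g|<k_+k_-$, this is a positive-definite scalar product of the nonzero two-component vectors $(c_+,c_-)$ and $(c'_+,c'_-)$. No more than two such vectors can be mutually orthogonal, so a given set is pinched for at most two values of $\lambda$. Only finitely many energies can vanish at a given ${\bf k}$, and there are countably many finite sets of levels. Hence, for all but countably many $\lambda$ the crystal has no pinch at all.

\subsection{Convergence of the expansion}\label{par:conv}

Consider a crystal without pinches. At each ${\bf k}$, the convex hull of the velocities of the levels with $e_j({\bf k})=0$ does not contain the origin. There is thus a vector ${\bf u}$ with ${\bf u}\cdot{\bf v}_j>1$ for all these levels, and this remains true near ${\bf k}$. With a partition of unity we combine these vectors into a smooth field ${\bf u}({\bf k})$, which has the periodicity of the centers and vanishes for large $|k_z|$. By compactness there is a $\gamma>0$ such that
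\begin{equation}\label{eq:u}
{\bf u}({\bf k})\cdot{\bf v}_j({\bf k})\geq\frac12\qquad\text{whenever }|e_j({\bf k})|\leq\gamma .
\end{equation}

We now shift the contour in Eq.~(\ref{eq:loop}) to ${\bf k}-i\eta{\bf u}({\bf k})$, with $\eta>0$ so small that $\eta^2u^2\leq\gamma/2$. The denominators become
\begin{equation}
i(\omega+\eta\,{\bf u}\cdot{\bf v}_j)-e_j+\sigma_jw_{\sigma_j}\eta^2u^2 .
\end{equation}
For $|e_j|\leq\gamma$ the imaginary part is at least $\omega+\eta/2$. For $|e_j|>\gamma$ the modulus of the real part is at least $|e_j|/2$. No denominator vanishes during the shift, so by Cauchy's theorem the loop is unchanged.

On the shifted contour the Jacobian is bounded, and the modulus of each denominator exceeds $(1+\omega+|{\bf k}-{\bf p}_j|^2)/C$. For $n\geq2$ we use this bound for the first four levels of the walk and estimate the other propagators by $C$, which gives
\begin{equation}\label{eq:bound}
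|I(\omega)|\leq C^n(1+\omega)^{-5/2}\qquad\text{for all }\omega>0 .
\end{equation}
The series $-\sum_{n\geq2}{\rm Re}\,{\rm tr}\,X^n/n$ therefore converges on an interval of $\Delta_0$ that does not depend on $\omega$.

On this interval the series equals the trace in Eq.~(\ref{eq:omega}). Indeed, the Bogoliubov-de Gennes Hamiltonian is Hermitian, so that $1-X$ is invertible for $\omega\neq0$. The trace is thus real analytic for all real $\Delta_0$, and it agrees with its Taylor series throughout the interval of convergence. Integrating over frequency, we arrive at the convergent expansion
\begin{equation}\label{eq:expansion}
\Omega=4\alpha(q_0)\Delta_0^2+\beta_{\rm L}\Delta_0^4+\mathcal{O}(\Delta_0^6).
\end{equation}

\subsection{The fourth-order coefficient}\label{par:quartic}

A walk of four steps visits two majority centers a distance $2d_+$ apart and two minority centers a distance $2d_-$ apart, where $d_\pm$ may be zero. The other four distances are equal to $q_0$. We denote the frequency integral of the corresponding loop by
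\begin{equation}
J(d_+,d_-)=\frac1\pi\int_0^\infty d\omega\,{\rm Re}\,I(\omega).
\end{equation}
Of the 36 closed walks, 28 retrace their steps and have the phase factor $+1$. The other eight use each plane wave once. Since the amplitudes in Eq.~(\ref{eq:trial}) are $\Delta_0$ on one diagonal of the rectangle and $i\Delta_0$ on the other, their phase factor is $-1$. With $b_\perp^2=b_x^2+b_y^2$, we find
\begin{eqnarray}\label{eq:beta}
\beta_{\rm L}&=&2J(0,0)+2\sum_{d=b_x,b_y,b_\perp}\left[J(d,0)+J(0,d)\right]\nonumber\\
&&-\,2J(b_y,b_x)-2J(b_x,b_y).
\end{eqnarray}

Next, we determine when these loops are pinched. A pinch within one species requires two opposite velocities, that is, $d_\sigma=k_\sigma$. If both species take part, subtracting two rows of Eq.~(\ref{eq:gram}) shows that levels of the same species have equal weights. The remaining $2\times2$ determinant gives
\begin{equation}\label{eq:cond}
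(k_+^2-d_+^2)(k_-^2-d_-^2)=g^2 ,
\end{equation}
where $d_\sigma$ is to be replaced by zero if only one level of that species takes part.

We choose the geometry such that this condition holds for $J(b_y,b_x)$. Because $0<g<k_+k_-$, we can take any $z_+$ between $\max(k_-,g/k_-)$ and $k_+$, and put
\begin{equation}\label{eq:geometry}
z_-=\frac{g}{z_+},\qquad b_x^2=k_-^2-z_-^2,\qquad b_y^2=k_+^2-z_+^2,\qquad b_z=z_+-z_- .
\end{equation}
All three components are positive, and their squares add up to $q_0^2$ as required.

For all but finitely many $z_+$, this is the only pinch in Eq.~(\ref{eq:beta}). A pinch of two or three levels requires $b_x$, $b_y$ or $b_\perp$ to take one of at most four special values, and each of them is strictly monotonic in $z_+$. For $J(b_x,b_y)$, the left-hand side of Eq.~(\ref{eq:cond}) differs from $g^2$ by $(k_+^2-k_-^2)(b_x^2-b_y^2)$, which vanishes at most once. We fix a value of $z_+$ that avoids these exceptions, scale the geometry by $\lambda$ as in Section \ref{par:pinch}, and let $\lambda$ approach one from below.

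\subsubsection{Regular contributions}

Frequencies $\omega>1$ and large momenta give a bounded contribution to every $J$. We split the remaining momentum integral into finitely many small patches with a smooth partition of unity.

Consider a patch around a point that is not a pinch point for $\lambda=1$. The propagators whose energy does not vanish at this point are smooth on the patch, uniformly in $\omega$ and $\lambda$. For the others we write
\begin{equation}\label{eq:schwinger}
\frac{1}{i\omega-e_j}=-i\int_0^\infty dt_j\,e^{-(\omega+ie_j)t_j}.
\end{equation}
Their velocities have a positive projection on a common direction, along which the derivative of the phase $\sum_jt_je_j$ exceeds $\sum_jt_j/C$. Five partial integrations bound the momentum integral by $C(1+\sum_jt_j)^{-5}$. This is integrable over the at most four variables $t_j$. The patch therefore gives a bounded contribution to $I(\omega)$, uniformly for $0<\omega\leq1$ and $\lambda$ close to one.

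\subsubsection{The singular contribution}

It remains to treat the pinch of $J(b_y,b_x)$. After a translation, its centers at $\lambda=1$ are $(0,\pm b_y,0)$ and $(\pm b_x,0,b_z)$. The four Fermi spheres have the single common point ${\bf k}_*=(0,0,z_+)$, where the velocities are
\begin{equation}
{\bf v}_{1,2}=2w_+(0,\mp b_y,z_+),\qquad {\bf v}_{3,4}=-2w_-(\mp b_x,0,z_-).
\end{equation}
They span a tetrahedron with the origin in its interior. Six times its volume is
\begin{equation}
W=32\,w_+w_-\,b_xb_y\,(w_+z_++w_-z_-).
\end{equation}

We apply Eq.~(\ref{eq:schwinger}) to all four propagators and put $t_j=ts_j$ with $\sum_js_j=1$. The patch around ${\bf k}_*$ then contributes
\begin{equation}\label{eq:patch}
\int_0^\infty dt\,t^3e^{-\omega t}\int ds_1ds_2ds_3\int\frac{d{\bf k}}{(2\pi)^3}\,\varphi({\bf k})\,e^{-it\Phi},
\end{equation}
where $\Phi=\sum_js_je_j({\bf k})$ and the cutoff $\varphi$ equals one near ${\bf k}_*$.

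The phase $\Phi$ is stationary when all four energies are equal and $\sum_js_j{\bf v}_j=0$. For $\lambda=1$ this happens at ${\bf k}_*$ with
\begin{equation}
s_{1,2}=\frac{w_-z_-}{2(w_+z_++w_-z_-)},\qquad s_{3,4}=\frac{w_+z_+}{2(w_+z_++w_-z_-)},
\end{equation}
which is an interior point of the simplex. Away from these weights $\nabla_{\bf k}\Phi$ does not vanish on a sufficiently small patch. That region, which includes the boundary of the simplex, gives a contribution that decays faster than any power of $t$.

Since $\Phi$ is linear in the weights, one diagonal block of its $6\times6$ Hessian is zero. The off-diagonal block has the rows ${\bf v}_j-{\bf v}_4$. The Hessian therefore has signature zero and a determinant of modulus $W^2$. In particular, the stationary point persists for $\lambda$ near one. The stationary value $D(\lambda)$ vanishes at $\lambda=1$, where its derivative is
\begin{equation}
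\frac{dD}{d\lambda}=\sum_js_j\frac{\partial e_j}{\partial\lambda}=-\frac{2w_+w_-\,(z_+^2b_x^2+z_-^2b_y^2)}{b_z\,(w_+z_++w_-z_-)}\neq0 .
\end{equation}

By the method of stationary phase \cite{Hormander}, the integral over ${\bf k}$ and the weights in Eq.~(\ref{eq:patch}) equals $e^{-itD}/(W_\lambda t^3)+\mathcal{O}(t^{-4})$ for $t\geq1$. This holds uniformly in $\lambda$, with $W_\lambda=W+\mathcal{O}(1-\lambda)$. Performing the integral over $t$, we obtain for $0<\omega\leq1$
\begin{equation}\label{eq:pole}
I(\omega)=\frac{1}{W_\lambda(\omega+iD)}+\mathcal{O}\!\left(\ln\frac{2}{\omega}\right).
\end{equation}
The error term is integrable, so that $J(b_y,b_x)=\ln(1/|D|)/\pi W+\mathcal{O}(1)$. Eq.~(\ref{eq:beta}) now gives our central formula,
\begin{equation}\label{eq:log}
\beta_{\rm L}=-\frac{1}{16\pi\,w_+w_-\,b_xb_y\,(w_+z_++w_-z_-)}\,\ln\frac{1}{1-\lambda}+\mathcal{O}(1).
\end{equation}

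The sign has a simple interpretation. At ${\bf k}_*$ the pairing field couples four degenerate levels in a ring. For equal phases their energies become $\pm2\Delta_0$ and twice zero, while for the phases of Eq.~(\ref{eq:trial}) they become $\pm\sqrt2\Delta_0$, each twice. Filling the negative levels gains more energy in the second case.

\subsection{Results}\label{par:res1}

By Eq.~(\ref{eq:log}) we have $\beta_{\rm L}<0$ on an interval of $\lambda$ just below one. By Section \ref{par:pinch} this interval contains a value for which the crystal has no pinch. For that crystal Eq.~(\ref{eq:expansion}) applies, and since $\alpha(q_0)=0$, we can fix a small $\Delta_0$ for which $\Omega<0$.

We keep this field fixed and vary the thermodynamic parameters. Eq.~(\ref{eq:u}) survives a small change of the chemical potentials if we halve $\gamma$, so Eq.~(\ref{eq:bound}) holds uniformly in a neighborhood. We take $\Delta_0$ from the start inside the corresponding radius of convergence. Because Eq.~(\ref{eq:bound}) dominates the series at all frequencies, the Matsubara sums tend to the frequency integrals for $T\rightarrow0$, and $\Omega[\Delta]$ is continuous in $T$, $\mu_\pm$ and $1/a$. It thus stays below a negative constant in a neighborhood. This completes the derivation of Result I.

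\section{The pair susceptibility}\label{sec:chi}

Having seen what happens when Eq.~(\ref{eq:window}) holds, we now show that it does hold in the cases of interest.

\subsection{Closed form}

We use the abbreviations
\begin{equation}
\zeta=w_--w_+=\frac{r-1}{r+1},\qquad k_{\rm s}=k_++k_-,\qquad k_{\rm d}=k_+-k_- ,
\end{equation}
together with $k_w=w_+k_++w_-k_-=(k_{\rm s}-\zeta k_{\rm d})/2$ and $K^2=k_w^2-w_+w_-(q^2-k_{\rm d}^2)$. We also need the two logarithms
\begin{equation}
L_1=\ln\left|\frac{q+k_{\rm d}}{q-k_{\rm d}}\right|,\qquad L_2=\ln\left|\frac{k_w+K}{k_w-K}\right| .
\end{equation}

The denominator in Eq.~(\ref{eq:chidef}) equals $({\bf k}-w_-{\bf q})^2-K^2$. For $K^2>0$ we integrate the three terms in the numerator separately as principal values. The vacuum term cancels against $1/k^2$, and at $T=0$ the two Fermi seas give
\begin{equation}
4\pi^2\chi=-\sum_\sigma\left\{k_\sigma+\sum_{y=w_{-\sigma}q\pm K}\frac{k_\sigma^2-y^2}{4w_{-\sigma}q}\ln\left|\frac{k_\sigma+y}{k_\sigma-y}\right|\right\}.
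\end{equation}
The majority term with $y=w_-q\pm K$ and the minority term with $y'=q-y$ have opposite prefactors, because $w_+(k_+^2-y^2)=-w_-(k_-^2-y'^2)$. Their logarithms differ by $L_1\pm L_2$, as follows from this relation and from
\begin{equation}
\frac{k_++y}{k_-+y'}=\frac{k_w\pm K}{w_+(q-k_{\rm d})}=\frac{w_-(q+k_{\rm d})}{k_w\mp K}.
\end{equation}
Collecting the prefactors, we find
\begin{equation}\label{eq:chi}
4\pi^2\chi=-k_{\rm s}-AL_1+KL_2,\qquad A=\frac{k_{\rm s}k_{\rm d}-\zeta q^2}{2q}.
\end{equation}
This is continuous at $q=k_{\rm d}$. At large $q$, where $K^2<0$, it continues analytically with $L_2/K=2\arctan(|K|/k_w)/|K|$. Note that $L_1$ and $L_2/K$ are always positive. Differentiation gives
\begin{eqnarray}
4\pi^2\frac{\partial\chi}{\partial k_-}&=&k_-\left(\frac{L_1}{q}+w_-\frac{L_2}{K}\right)>0,\label{eq:dk}\\
4\pi^2q\frac{\partial\chi}{\partial q}&=&-k_{\rm s}+\frac{k_{\rm s}k_{\rm d}+\zeta q^2}{2q}L_1-w_+w_-q^2\frac{L_2}{K}.\label{eq:dq}
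\end{eqnarray}

\subsection{Location of the maximum}\label{par:max}

For $1\leq r\leq14$ we have $0\leq\zeta<0.87$. In this subsection we also assume that $k_-\geq k_+/3$. We measure momenta in units of $k_{\rm d}$, so that $k_{\rm s}\geq2$, and show that every maximum of $\chi$ lies in the interval $1<q^2<5/2$.

For $q^2\geq5/2$ we drop the last term of Eq.~(\ref{eq:dq}). Both $L_1/q$ and $qL_1$ decrease with $q$, and $L_1/2<0.746$ at $q^2=5/2$. Therefore
\begin{equation}
\frac{4\pi^2q}{k_{\rm s}}\frac{\partial\chi}{\partial q}\leq-1+\left(\frac1q+\frac{\zeta q}{2}\right)\frac{L_1}{2}<-1+(0.633+0.688)\times0.746<0 .
\end{equation}

For $q<1$ we write $L_2/K=2k_w\int_0^1dt/(K^2-k_w^2t^2)$ and expand Eq.~(\ref{eq:dq}) in powers of $q$. This yields
\begin{equation}\label{eq:series}
\frac{4\pi^2}{q}\frac{\partial\chi}{\partial q}=\sum_{n\geq0}q^{2n}\left\{\frac{k_{\rm s}}{2n+3}+\frac{\zeta}{2n+1}-(k_{\rm s}-\zeta)\,j_{n+1}(\kappa)\right\},
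\end{equation}
where
\begin{equation}
j_n(\kappa)=\int_0^1\frac{dt}{[1+\kappa(1-t^2)]^n},\qquad \kappa=\frac{k_w^2}{w_+w_-}=\frac{(k_{\rm s}-\zeta)^2}{1-\zeta^2}\geq k_{\rm s}^2-1\geq3 .
\end{equation}
All coefficients in Eq.~(\ref{eq:series}) are positive. For $\kappa=3$, partial integration gives $8nj_{n+1}=1+(2n-1)j_n$. Starting from $j_1(3)<0.39$, we obtain $j_2(3)<1/5$, and by induction $j_{n+1}(3)<1/(2n+3)$ for all $n\geq1$. Since $j_n$ decreases with $\kappa$, this settles the terms with $n\geq1$. For $n=0$ we use $\kappa\geq4(1-\zeta/k_{\rm s})^2$ and $j_1(4)<0.323$. As $\zeta/k_{\rm s}<1/2$, it follows that
\begin{equation}
(k_{\rm s}-\zeta)\,j_1(\kappa)\leq\frac{k_{\rm s}\,j_1(4)}{1-\zeta/k_{\rm s}}<\frac{k_{\rm s}+2\zeta}{3}.
\end{equation}
Thus $\chi$ increases strictly on $0<q<1$.

Finally, near $q=1$ the right-hand side of Eq.~(\ref{eq:dq}) diverges as $(k_+k_-/k_w)\ln(1/|q-1|)$, so that $\chi$ keeps increasing just beyond this point. Every maximum therefore obeys $1<q^2<5/2$. Because $k_+^2+k_-^2=(k_{\rm s}^2+1)/2\geq5/2$, this implies Eq.~(\ref{eq:window}).

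\subsection{Results}

It remains to show that the instability does occur at $k_->k_+/3$. We put $k_-=k_+/3$, which means $k_{\rm s}=2$ and $k_w=1-\zeta/2$, and bound $\chi$ on the interval $1<q^2<5/2$ that contains its maximum. There we have $0<K<k_w$, so that
\begin{equation}
L_2-L_1=\ln\frac{(k_w+K)^2}{w_+w_-(q+1)^2}\leq\ln\kappa,\qquad K-A\leq(q-1)\left(\frac1q+\frac\zeta2\right).
\end{equation}
With $t=(q+1)/(q-1)$ we also have $(1-1/q)L_1=2\ln t/(1+t)\leq0.562$. The last step follows from the tangent to the logarithm at $t=3.6$, which gives $\ln t\leq0.281(1+t)$. Writing Eq.~(\ref{eq:chi}) as $-2+(K-A)L_1+K(L_2-L_1)$, we obtain
\begin{equation}
4\pi^2\chi\leq-2+0.562+0.445\,\zeta+\left(1-\frac\zeta2\right)\ln\frac{(2-\zeta)^2}{1-\zeta^2}.
\end{equation}
The argument of the logarithm is at most $4$ for $\zeta\leq0.8$, and at most $5.26$ for $0.8\leq\zeta\leq0.87$. In both cases the right-hand side is below $-0.05$.

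The maximum of $\chi$ is thus negative at $k_-=k_+/3$. By Eq.~(\ref{eq:dk}) it increases strictly with $k_-$, and for $k_-\rightarrow k_+$ it diverges because of the Cooper logarithm in $\chi(0)$. For $\mu_-\leq0$ the denominator in Eq.~(\ref{eq:chidef}) is positive wherever the numerator is nonzero, so that $\chi$ increases with $\mu_-$ there too. For $1/a\leq0$, the Thouless criterion $\max_q\chi=-1/4\pi a$ therefore has exactly one solution, and it has $k_+/3<k_-<k_+$. Section \ref{par:max} then applies, which completes the derivation of Result II.

As an illustration, for $r=20/3$ at unitarity Eqs.~(\ref{eq:chi}) and (\ref{eq:dq}) vanish at $k_-\simeq0.48k_+$ and $q_0\simeq0.64k_+$. This corresponds to a polarization of about $0.8$, and the interval of Eq.~(\ref{eq:window}) runs from $0.52k_+$ to $1.11k_+$.

\section{Discussion and outlook}\label{sec:fin}

We now combine our results, for $1\leq r\leq14$ and $1/a\leq0$. The zero-temperature Thouless point $\mu_-^*$ has a neighborhood in the $(\mu_-,T)$ plane in which the equilibrium grand potential lies a finite amount below that of the normal state. The low-temperature part of the Thouless line therefore runs inside the ordered phase. Any solution that grows continuously out of the normal state on this part of the line, including the FF, LO and cubic states, is at best metastable near its onset.

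The true boundary of the normal phase lies at a smaller value of $\mu_-$, where $\min_q\alpha>0$. By Eq.~(\ref{eq:small}) the amplitude $\sup|\Delta|$ cannot go to zero there, and in this sense the transition is discontinuous. This decides the question left open in Ref.~\cite{Review}, and it corrects the low-temperature part of the phase diagram of Ref.~\cite{Baarsma}. If the transition of the ${}^6$Li-${}^{40}$K mixture is continuous near the Lifshitz point, it must change its character at a nonzero temperature. For equal masses close to unitarity, the Thouless point was already known to be preempted by phase separation \cite{Review}. Our result shows that it is preempted for every $1/a\leq0$, also where no homogeneous superfluid intervenes.

Result I uses the quadratic coefficient only through its continuity and the condition $\alpha(q_0)=0$. It therefore also holds with renormalized chemical potentials and masses, and with any static isotropic screening correction to $\alpha(q)$, provided Eq.~(\ref{eq:window}) is satisfied. These are the corrections by which Refs.~\cite{Review,Lifshitz} improve on mean-field theory. Moreover, no additional fourth-order term that stays bounded for $\lambda\rightarrow1$ can overcome Eq.~(\ref{eq:log}).

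Two questions remain open. First, Eq.~(\ref{eq:trial}) is only a trial field. We have not determined the equilibrium crystal, the size of the jump, or the temperature below which it occurs. Since the divergence is logarithmic, the last two may be small, and we have not shown that the average densities jump together with the amplitude. The family of Eq.~(\ref{eq:geometry}) is a natural starting point for a numerical study of these points.

Second, we have not included fluctuations of the pairing field. These destabilize FFLO order in isotropic systems at nonzero temperature \cite{Zdybel}, and they damp the quasiparticles close to the Thouless point \cite{Pini}. Because Eq.~(\ref{eq:pole}) comes from a single point on the Fermi surfaces, we expect the singularity to be present whenever the quasiparticles are sharp. Whether it also removes the quantum critical point of the exact theory depends on its competition with this damping, and is not settled by our derivation.

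\begin{thebibliography}{99}

\bibitem{FF} P. Fulde, R.A. Ferrell, Phys. Rev. 135 (1964) A550.

\bibitem{LO} A.I. Larkin, Yu.N. Ovchinnikov, Sov. Phys. JETP 20 (1965) 762.

\bibitem{Review} K.B. Gubbels, H.T.C. Stoof, Imbalanced Fermi gases at unitarity, Phys. Rep. 525 (2013) 255; arXiv:1205.0568.

\bibitem{Lifshitz} K.B. Gubbels, J.E. Baarsma, H.T.C. Stoof, Phys. Rev. Lett. 103 (2009) 195301; arXiv:0907.1867.

\bibitem{Bowers} J.A. Bowers, K. Rajagopal, The crystallography of color superconductivity, Phys. Rev. D 66 (2002) 065002; arXiv:hep-ph/0204079.

\bibitem{CM} R. Combescot, C. Mora, Europhys. Lett. 68 (2004) 79; arXiv:cond-mat/0311042.

\bibitem{MC} C. Mora, R. Combescot, Phys. Rev. B 71 (2005) 214504; arXiv:cond-mat/0412449.

\bibitem{Lemm} M. Lemm, B. Roos, A first-order phase transition in spin-imbalanced BCS theory of superconductivity, arXiv:2610.38961.

\bibitem{Baarsma} J.E. Baarsma, H.T.C. Stoof, Inhomogeneous superfluid phases in ${}^6$Li-${}^{40}$K mixtures at unitarity, Phys. Rev. A 87 (2013) 063612; arXiv:1212.5450.

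\bibitem{Pini} M. Pini, P. Pieri, G. Calvanese Strinati, Phys. Rev. B 107 (2023) 054505.

\bibitem{Pirolo} F. Pirolo, L. Pisani, P. Pieri, Fulde-Ferrell-Larkin-Ovchinnikov transition and quantum criticality in polarized Fermi gases, arXiv:2607.28335.

\bibitem{Landau} L.D. Landau, Nucl. Phys. 13 (1959) 181.

\bibitem{Soper} D.E. Soper, Phys. Rev. Lett. 81 (1998) 2638.

\bibitem{Wang} Y. Wang, D.F. Agterberg, A. Chubukov, Phys. Rev. B 91 (2015) 115103; arXiv:1412.4798.

\bibitem{Petrov} D.S. Petrov, Phys. Rev. A 67 (2003) 010703(R).

\bibitem{Hormander} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, Berlin, 1983, Section 7.7.

\bibitem{Zdybel} P. Zdybel, M. Homenda, A. Chlebicki, P. Jakubczyk, Phys. Rev. A 104 (2021) 063317.

\end{thebibliography}

\end{document}
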